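\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\K}{\Bbbk}
\newcommand{\al}{\alpha}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Pol}{\mathsf{Pol}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Coind}{\operatorname{Coind}}
\newcommand{\Lotimes}{\overset{L}{\otimes}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bl}{\mathsf{b}}
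\newcommand{\rd}{\mathsf{r}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}

\title{Reflections and wall-crossing for steadied quotients of weighted KLRW algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Munasinghe and Webster showed that, in finite and affine type, the Weyl group induces Morita equivalences between steadied quotients of KLRW algebras with one red strand and trivial weighting. We prove this for every symmetrizable Cartan datum, every weighting, every collection of red strands and every base ring. The pressure need not be generic or lie in the Tits cone. In the same generality, we prove that any two generic steadied quotients of one algebra are derived equivalent, whether or not the Weyl group relates their pressures. In particular, we obtain local models for blocks of tensor product algebras and cyclotomic $q$-Schur algebras.
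\end{abstract}

\maketitle

\section{Introduction}

The blocks of symmetric groups and Ariki--Koike algebras are cyclotomic KLR algebras $R^\Lambda_\al$ \cite{BK}, and much of their structure depends only on the Weyl group orbit of the weight $\Lambda-\al$. Blocks in one orbit are derived equivalent \cite{CR}, and often Morita equivalent \cite{Scopes}, although their dimensions are unbounded. It is therefore useful to have small algebras, or ``local models,'' representing the Morita classes in an orbit.

Munasinghe and Webster found such models among the {\bf steadied quotients} $\cR(\chi,\al)$ of a KLRW algebra $\cR_0(\al)$. These quotients were introduced in \cite{WebwKLR}. They depend on a {\bf pressure}, that is, a real linear function $\chi$ on the root lattice, and they give the cyclotomic quotient when $\chi$ is negative on the simple roots. Let the Weyl group $W$ act by $w\chi=\chi\circ w^{-1}$ and $\Lambda-w\bullet\al=w(\Lambda-\al)$.

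\begin{thm}[{\cite[Th.~1]{MW}}]\label{th:MW}
Assume that the Cartan datum is of finite or affine type, that there is one red strand, and that the weighting is trivial. If $\chi$ lies in an alcove, with $\chi(\delta)=-1$ in affine type, then $\cR(\chi,\al)$ and $\cR(w\chi,w\bullet\al)$ are Morita equivalent.
\end{thm}

Their proof uses categorical $\mathfrak{sl}_2$-actions attached to the walls of an alcove. Several red strands and non-trivial weightings, which are needed to reach tensor products and Schur algebras, are left open in \cite[\S 2.1]{MW}.

In this paper, we allow any symmetrizable Cartan datum, any weighting, any commutative base ring $\K$, and any number of red strands. We write $\Lambda$ for the sum of the labels of the red strands. Our first result removes the restrictions in Theorem \ref{th:MW}.

\begin{ithm}\label{th:A}
Let $w\in W$, and let $\chi$ be a pressure that is non-zero on each positive root which $w$ makes negative. Then $\cR(\chi,\al)$ and $\cR(w\chi,w\bullet\al)$ are Morita equivalent.
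\end{ithm}

The Weyl group does not account for all pressures. In indefinite type, $\chi$ can take opposite signs on two positive imaginary roots, and then no translate of $\chi$ is cyclotomic. Our second result covers these pressures too. Call $\chi$ {\bf generic} if it avoids the hyperplanes $\chi(\gamma)=0$ for $0<\gamma\leq\al$.

\begin{ithm}\label{th:B}
For all generic $\chi$ and $\chi'$, the algebra $\cR(\chi,\al)$ is finitely generated and projective over $\K$, and
\[
\Xi_{\chi',\chi}=\cR(\chi',\al)\Lotimes_{\cR_0(\al)}-\;\colon\; D^b(\cR(\chi,\al))\longrightarrow D^b(\cR(\chi',\al))
\]
is an equivalence. If $\chi''$ is generic and none of the hyperplanes separates $\chi'$ from both $\chi$ and $\chi''$, then $\Xi_{\chi'',\chi'}\Xi_{\chi',\chi}\cong\Xi_{\chi'',\chi}$.
\end{ithm}

Here $D^b$ is the bounded derived category of all modules. In the setting of Theorem \ref{th:MW}, the equivalence is proved in \cite[\S 4.4]{MW} for adjacent alcoves, which are separated by a real root. Theorem \ref{th:B} allows any two chambers and includes the imaginary walls. Neither theorem survives if its hypothesis on $\chi$ is dropped (Remark \ref{rmk:sharp}).

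The two proofs are independent of each other and of \cite{MW}. They rest on three facts.
\begin{itemize}
\item The ideal defining $\cR(\chi,\al)$ is filtered by induced modules. The difficulty is to show that a certain product of polynomials is not a zero-divisor, as in the Atiyah--Bott lemma \cite{AB}. We do this by an induction that works in every type and characteristic.
\item Induction from the right is coinduction from the left. Together with the first fact, this makes each wall-crossing functor an equivalence.
\item Killing the strands with label $i$ on the far left, or on the far right, gives two endomorphism algebras of Soergel modules for a Grassmannian. These two families of modules have the same additive hull.
\end{itemize}

There are close precedents for parts of this. For unweighted KLR algebras over a field, an equivalence between the two quotients in the last item is a reflection functor. Such functors were constructed geometrically by Kato \cite{Kato} and McNamara \cite{McN}, and in all symmetrizable types by Kashiwara--Kim--Oh--Park \cite{KKOP} and Murata \cite{Murata}. We expect that Theorem \ref{th:A} for a field, one red strand and trivial weighting could also be extracted from the last two papers by adjoining a Crawley-Boevey vertex. Our construction is different, and it applies to weighted algebras. It follows the pattern of Soergel's structure theorem \cite{Soergel} and Libedinsky's light leaves \cite{Lib}. The second item is due to Lauda and Vazirani \cite{LV} in the unweighted case, and we use it as in the mutation arguments of \cite{HLS}.

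Geometrically, Theorem \ref{th:A} corresponds to the reflection isomorphisms of quiver varieties \cite{Maffei}, and Theorem \ref{th:B} to the wall-crossing functors for their quantizations \cite{BL}. The latter are related to steadied quotients in \cite{WebcatO}. That comparison requires a symmetric Cartan matrix and complex coefficients.

\section{Definition of steadied quotients}

\subsection{Weighted KLRW algebras}

Fix a symmetrizable Cartan datum on a finite set $I$, with root lattice $X$, positive cone $X_+$ and height function $h$. We also fix the following data.
\begin{enumerate}
\item A finite set of edges $e\colon i\to j$ with $i\neq j$, each with a {\bf weight} $\vartheta_e\in\mathbb{R}$ and a polynomial $Q_e(u,v)\in\K[u,v]$. This polynomial is homogeneous for $\deg u=\langle\al_i,\al_i\rangle$ and $\deg v=\langle\al_j,\al_j\rangle$. It contains a positive power of $u$ and a positive power of $v$ with invertible coefficients.
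\item Finitely many {\bf red strands}, at distinct positions $\vartheta_r\in\mathbb{R}$, labelled by dominant weights $\Lambda^{(r)}$ with sum $\Lambda$.
\end{enumerate}
Reversing an edge replaces $\vartheta_e$ and $Q_e(u,v)$ by $-\vartheta_e$ and $Q_e(v,u)$. When all edges between $i$ and $j$ point from $i$ to $j$, we require that $\sum_e\deg_uQ_e=-\langle\al_j,\al_i^\vee\rangle$. We merge parallel edges of equal weight by multiplying their polynomials. The weighting is {\bf trivial} if all $\vartheta_e$ are zero.

For $\al=\sum n_i\al_i\in X_+$, the {\bf black strands} with label $i$ are the pairs $a=(i,p)$ with $1\leq p\leq n_i$. Each has a position $x_a$ and a variable $y_a$, and these are permuted by $\Sym_\al=\prod\Sym_{n_i}$. The {\bf walls} are the following affine functions $\omega$, with attached polynomials $Q_\omega$:
\begin{align*}
\omega&=x_a-x_b-\vartheta_e,& Q_\omega&=Q_e(y_a,y_b),&&\text{for } e\colon i\to j \text{ and } a,b \text{ labelled } i,j;\\
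\omega&=x_a-\vartheta_r,& Q_\omega&=y_a^c,&&\text{for } a \text{ labelled } i \text{ and } c=\langle\Lambda^{(r)},\al_i^\vee\rangle>0.
\end{align*}
A {\bf loading} is a chamber cut out by the walls in the cone where $x_{(i,1)}<x_{(i,2)}<\cdots$ for all $i$. We represent it by a generic point. For points $x,x'$ off the walls, put
\[
q(x',x)=\prod_{\omega(x)<0<\omega(x')}Q_\omega .
\]

Let $\Pol=\K[y_a]$. Let $\Pol_{\mathrm{loc}}$ be its localization at the differences $y_a-y_b$ of distinct variables with the same label. The nilHecke algebra is $NH_\al=\bigoplus_\sigma\Pol\,\partial_\sigma\subset\Pol_{\mathrm{loc}}\rtimes\Sym_\al$, where the $\partial_\sigma$ are the Demazure operators. It contains $\Sym_\al$.

\begin{defn}\label{def:R0}
For loadings $x,x'$, let
\[
\cR_0[x',x]=\Big\{\xi=\sum_\sigma\xi_\sigma\sigma\in NH_\al\;\Big|\;\xi_\sigma\in q(x',\sigma x)\Pol_{\mathrm{loc}}\text{ for all }\sigma\Big\}.
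\]
The {\bf weighted KLRW algebra} is $\cR_0(\al)=\bigoplus_{x',x}\cR_0[x',x]$. We write $1_x$ for the idempotent of the loading $x$.
\end{defn}

These spaces are closed under composition because $q(x'',x)$ divides $q(x'',x')q(x',x)$. They inherit a grading from $NH_\al$. Descriptions of this kind go back to \cite{GKV}. The next lemma is the basis theorem of \cite{WebwKLR}, in the form that we need.

\begin{lem}\label{lem:basis}
For each $\sigma\in\Sym_\al$, the space $\cR_0[x',x]$ contains an element
\[
\psi_\sigma\in q(x',\sigma x)\partial_\sigma+\sum_{\tau<\sigma}\Pol\,\partial_\tau .
\]
Any choice of such elements is a basis for $\cR_0[x',x]$ as a left or right $\Pol$-module. The algebra $\cR_0(\al)$ is generated by the polynomials in each $\cR_0[x,x]$, the crossings $q(x',x)$ between adjacent loadings, and the operators $\partial_s\in\cR_0[x,x]$ for simple transpositions $s$ such that no wall separates $x$ from $sx$.
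\end{lem}

\begin{proof}
A generic segment from $\sigma x$ to $x'$ meets each wall at most once. It also meets $\ell(\sigma)$ of the hyperplanes $x_a=x_b$ for strands with the same label. Fold it into the cone using $\Sym_\al$. Compose a crossing for each wall met by the folded path and an operator $\partial_s$ for each bounce. Moving the polynomials to the left shows that the composite has the required form.

Now let $\xi=\sum c_\tau\partial_\tau\in\cR_0[x',x]$, and let $\sigma$ be maximal with $c_\sigma\neq0$. Then $\xi_\sigma$ is $c_\sigma$ times a unit of $\Pol_{\mathrm{loc}}$. Each $Q_\omega$ is a non-zero-divisor involving at most one variable of each label. So the differences that we inverted are non-zero-divisors modulo each $Q_\omega$, and hence modulo $q(x',\sigma x)$. It follows that $q(x',\sigma x)$ divides $c_\sigma$ in $\Pol$. Subtract a multiple of $\psi_\sigma$ and continue.
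\end{proof}

These generators are the operators by which the diagrams act in the faithful polynomial representation of \cite{WebwKLR}. Thus $\cR_0(\al)$ is the diagrammatic algebra of \cite{WebwKLR} and \cite{MW}, up to repetition of isomorphic idempotents.

Changing the sign of an $\Sym_\al$-orbit of walls gives an isomorphic algebra. The isomorphism is $\xi\mapsto\eta(x')^{-1}\xi\eta(x)$, where $\eta(x)$ is the product of the $Q_\omega$ in this orbit with $\omega(x)>0$, as one checks on generators. In particular, the orientation of the edges does not matter, and our arguments have mirror images in which left and right are exchanged.

\subsection{Pressures}

Let $\gamma=\sum m_i\al_i$ with $0\leq\gamma\leq\al$. A loading has {\bf left part} $\gamma$ if the group formed by the first $m_i$ strands of each label $i$ can be translated to $-\infty$ without meeting a wall. We define {\bf right parts} symmetrically.

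\begin{defn}
A loading is {\bf unsteady} for $\chi$ if it has a left part $\gamma$ with $\chi(\gamma)<0$ or a right part $\gamma$ with $\chi(\gamma)>0$. The {\bf steadied quotient} $\cR(\chi,\al)$ is the quotient of $\cR_0(\al)$ by the ideal generated by the idempotents of unsteady loadings. We put $\cR(\chi,\al)=0$ if $\al\notin X_+$.
\end{defn}

\section{Standardizations}

\subsection{Induction and restriction functors}

We treat all the red strands together as one additional strand, with formal label $\rho$ of height one. Let $\nu$ range over $X_+\sqcup(X_++\rho)$, and call $\nu$ {\bf black} if it lies in $X_+$. Put $R_{\al+\rho}=\cR_0(\al)$, and let $R_\al$ be the algebra defined in the same way without red strands.

Suppose that $\nu=\gamma_1+\gamma_2$. Given loadings $x_1,x_2$ for $\gamma_1,\gamma_2$, let $x_1\circ x_2$ be the loading with $x_1$ far to the left of $x_2$. We say that it has left part $\gamma_1$ and right part $\gamma_2$, which extends the previous terminology. Let $e_{\gamma_1}$ be the sum of the idempotents of these loadings. Then $R_{\gamma_1,\gamma_2}=R_{\gamma_1}\otimes R_{\gamma_2}$ is a subalgebra of $e_{\gamma_1}R_\nu e_{\gamma_1}$. The functor $\Res_{\gamma_1,\gamma_2}M=e_{\gamma_1}M$ has a left adjoint $\Ind_{\gamma_1,\gamma_2}$ and a right adjoint $\Coind_{\gamma_1,\gamma_2}$.

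Let $J$ be a set of strands of a loading $x$ whose labels sum to $\gamma_1$. Restricting $x$ gives loadings $x_J$ and $x_{J^c}$. Let $\psi_J\colon x_J\circ x_{J^c}\to x$ and $\psi^J\colon x\to x_J\circ x_{J^c}$ be basis elements for the corresponding shuffle and its inverse. We will often use the following observation:
\begin{equation}\label{eq:shuffle}
\text{a left part }\beta\text{ of }x\text{ is a sum }\beta_1+\beta_2\text{ of left parts of }x_J\text{ and }x_{J^c}.
\end{equation}
Here $(\beta_1,\beta_2)=(\gamma_1,0)$ occurs only for the trivial shuffle.

Let $P$ be the product of the $Q_\omega$ over all walls between a strand of the first group and a strand of the second. It is central in $R_{\gamma_1,\gamma_2}$.

\begin{lem}\label{lem:ind}
Let $N$ be an $R_{\gamma_1,\gamma_2}$-module, and put $N(x_1,x_2)=(1_{x_1}\otimes1_{x_2})N$.
\begin{enumerate}
\item The module $R_\nu e_{\gamma_1}$ is projective over $R_{\gamma_1,\gamma_2}$ with basis the $\psi_J$, and likewise $e_{\gamma_1}R_\nu$ with basis the $\psi^J$. Thus $\Ind$ and $\Coind$ are exact, and both $1_x\Ind N$ and $1_x\Coind N$ are $\bigoplus_JN(x_J,x_{J^c})$.
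\item There is a natural isomorphism $\Ind_{\gamma_2,\gamma_1}N\cong\Coind_{\gamma_1,\gamma_2}N$, where on the left we exchange the tensor factors.
\item If $P$ acts injectively on $N$, then $\Ind_{\gamma_1,\gamma_2}N$ has no non-zero submodule killed by $e_{\gamma_1}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Put $\Sym'=\Sym_{\gamma_1}\times\Sym_{\gamma_2}$. A permutation factors uniquely as a shuffle times an element $\tau\in\Sym'$, and the lengths add. The leading coefficient of $\psi_\tau$ involves only walls within a group, and that of $\psi_J$ only walls between the groups. So the products $\psi_J\psi_\tau$ form a basis as in Lemma \ref{lem:basis}. The other side is the same.

(2) Let $\hat\sigma$ be the permutation taking $x_2\circ x_1$ to $x_1\circ x_2$ by exchanging the groups. It is the unique shortest element of $\Sym'\hat\sigma$, and this coset is maximal in the Bruhat order on cosets. For $\xi\in e_{\gamma_1}R_\nu e_{\gamma_2}$, let $\xi^{\mathrm{top}}=\sum_{\sigma\in\Sym'\hat\sigma}\xi_\sigma\sigma$. We have $\psi_{\hat\sigma}^{\mathrm{top}}=\kappa\hat\sigma$, where $\kappa$ is an $\Sym'$-invariant ratio of non-zero-divisors that does not depend on $x_1,x_2$. Expanding $\xi$ as in (1), only the longest shuffle contributes to $\xi^{\mathrm{top}}$. So $\xi^{\mathrm{top}}=\operatorname{tr}(\xi)\kappa\hat\sigma$ for a unique $\operatorname{tr}(\xi)\in R_{\gamma_1,\gamma_2}$, and $\operatorname{tr}$ is a bimodule map.

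Define $\Ind_{\gamma_2,\gamma_1}N\to\Coind_{\gamma_1,\gamma_2}N$ by $\xi\otimes n\mapsto(\xi'\mapsto\operatorname{tr}(\xi'\xi)n)$. At the loading $x$, its matrix has entries $\operatorname{tr}(\psi^{J'}\psi_{J^c})$, where $\psi_{J^c}\colon x_{J^c}\circ x_J\to x$. If $\psi_{J^c}$ has length $\ell_J$, then $\psi^J$ has length $\ell(\hat\sigma)-\ell_J$.

Suppose that $J\neq J'$ and $\ell_J\leq\ell_{J'}$. Then $\psi^{J'}\psi_{J^c}$ involves only operators $\partial_\sigma$ with $\ell(\sigma)\leq\ell(\hat\sigma)$ and $\sigma\neq\hat\sigma$, so the entry is zero. If $J=J'$, then each wall between the groups is crossed exactly once. The product is then a choice of $\psi_{\hat\sigma}$, and the entry is $1$. So the matrix is unitriangular.

(3) We use intertwiners, as in \cite{KKK}. The operator
\[
\varphi=q\big(x_1\circ x_2,\hat\sigma(x_2\circ x_1)\big)\,\hat\sigma
\]
lies in $R_\nu$ and intertwines $R_{\gamma_2,\gamma_1}$ with $R_{\gamma_1,\gamma_2}$. So $\xi\otimes n\mapsto\xi\varphi\otimes n$ is a map $\Ind_{\gamma_1,\gamma_2}N\to\Ind_{\gamma_2,\gamma_1}N$. Its composite with the analogous map in the other direction is induced by $P\colon N\to N$, and is therefore injective. By (2), $\Ind_{\gamma_1,\gamma_2}N$ embeds in $\Coind_{\gamma_1,\gamma_2}N$. By adjunction, a module killed by $e_{\gamma_1}$ has no non-zero map to the latter.
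\end{proof}

\subsection{Standard modules}

Choose a real number $\chi(\rho)$ and extend $\chi$ linearly. For each $\nu$, let $\Gamma_\nu$ be the following set of elements $0\leq\gamma\leq\nu$:
\[
\Gamma_\nu=\begin{cases}\{\gamma\mid\chi(\gamma)<0\}&\text{if }\chi(\nu)\geq0,\\
\{\gamma\neq\nu\mid\chi(\gamma)\leq\chi(\nu)\}&\text{if }\chi(\nu)<0.\end{cases}
\]
Let $\bar R_\nu$ be the quotient of $R_\nu$ by the $e_\gamma$ for $\gamma\in\Gamma_\nu$. If $\nu=\al+\rho$ and $\chi(\rho)=-\chi(\al)$, then $\bar R_\nu=\cR(\chi,\al)$. The other quotients are needed for the induction, which is a two-step version of the cuspidal decomposition in \cite{TW}. For black $\nu$, let $\pi\in R_\nu$ be the central element $\prod_ay_a$.

\begin{prop}\label{prop:strat}
The kernel of $R_\nu\to\bar R_\nu$ has a finite filtration whose subquotients are left modules of the form $\Ind_{\gamma,\nu-\gamma}N$ with $\gamma\in\Gamma_\nu$. The graded pieces of $\bar R_\nu$ are finitely generated and projective over $\K$. If $\K$ is a field and $\nu$ is black, then $\pi$ acts injectively on $\bar R_\nu$.
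\end{prop}

\begin{proof}
We use induction on $h(\nu)$. Choose a total order $\prec$ on the elements $0\leq\gamma\leq\nu$ that refines the lexicographic order on $(\chi(\gamma),h(\gamma))$. Then $\Gamma_\nu$ is an initial segment. Each $\gamma\in\Gamma_\nu$ is different from $0$ and $\nu$, and satisfies $\chi(\gamma)<0\leq\chi(\nu-\gamma)$.

We kill the idempotents $e_\gamma$ one at a time, in this order. Fix $\gamma\in\Gamma_\nu$, and put
\[
e=e_\gamma,\qquad B=R_\nu/(e_\beta\mid\beta\prec\gamma),\qquad C=\bar R_\gamma\otimes\bar R_{\nu-\gamma}.
\]
We may assume that $B$ has the last two properties in the statement, since $R_\nu$ has them. We will show that $BeB$ is an induced module and that $B/BeB$ inherits these properties.

{\bf Identifying the standard module:} The loadings killed in $C$ have a left part that precedes $\gamma$. So there is a surjection $\Ind C\to Be$.

Conversely, suppose that $C(x_J,x_{J^c})\neq0$, and write a left part $\beta$ of $x$ as in \eqref{eq:shuffle}. Then $\chi(\beta_2)\geq0$, and either $\chi(\beta_1)>\chi(\gamma)$ or $\beta_1=\gamma$. Thus $\beta\succ\gamma$, unless $\beta=\gamma$ and the shuffle is trivial. Hence $\Ind C$ is a $B$-module and $e\Ind C=C$.

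It follows that $Be=\Ind C$ and $eBe=C$. Symmetrically, $eB=C\otimes_{R_{\gamma,\nu-\gamma}}eR_\nu$, which is a finitely generated projective $C$-module. Multiplication gives a map
\[
\mu\colon\Ind(eB)=Be\otimes_CeB\longrightarrow B.
\]
Its image is $BeB$, and it becomes injective after multiplying by $e$.

{\bf Injectivity over a field:} Let $N_1,N_2$ be graded modules over $R_\gamma,R_{\nu-\gamma}$ that are bounded below. Suppose that one of them is over a black algebra and has an injective action of $\pi$. We claim that $P$ acts injectively on $N_1\otimes N_2$.

Say that $N_1$ is this module. Setting the variables of the second group to zero turns $P$ into a unit times a monomial in the variables of the first. This monomial acts injectively on $N_1$. The other terms of $P$ raise the degree in $N_2$. The claim follows by considering the component of an element of lowest degree in $N_2$.

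At least one of $\gamma$ and $\nu-\gamma$ is black. By induction and the claim, $P$ acts injectively on $C$, and so on $eB$. Since $e$ kills $\ker\mu$, Lemma \ref{lem:ind}(3) shows that $\mu$ is injective.

{\bf Keeping $\pi$ injective:} Let $\K$ be a field and $\nu$ be black. In $C$ we have $\pi=\pi_1\pi_2$, with one factor for each group. The module $C/\pi C$ is an extension of $(\bar R_\gamma/\pi_1)\otimes\bar R_{\nu-\gamma}$ by $\bar R_\gamma\otimes(\bar R_{\nu-\gamma}/\pi_2)$. The claim applies to both, so $P$ acts injectively on $C/\pi C$, and hence on $eB/\pi eB$. By Lemma \ref{lem:ind}(3) again, $\mu$ remains injective modulo $\pi$. The snake lemma now shows that $\pi$ acts injectively on $B/BeB$.

{\bf General base rings:} In each degree, $\mu$ is a map of finitely generated projective $\K$-modules. Its formation commutes with base change, and it is injective over every residue field. So it is split injective, and its cokernel is projective.
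\end{proof}

From now on, $\nu=\al+\rho$, and each pressure is extended so that $\chi(\nu)=0$. A loading is then steady exactly when all its left parts, black or not, have non-negative pressure.

\begin{cor}\label{cor:epi}
If $\chi(\gamma)<0$, then $\cR(\chi,\al)\Lotimes_{R_\nu}\Ind_{\gamma,\nu-\gamma}Y=0$ for every bounded complex $Y$. Restriction identifies $D^b(\cR(\chi,\al))$ with the full subcategory of $D^b(R_\nu)$ whose cohomology is killed by the unsteady idempotents. On this subcategory, $\cR(\chi,\al)\Lotimes_{R_\nu}-$ is the identity.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{lem:ind}(1), since $e_\gamma$ is zero in $\cR(\chi,\al)$. With Proposition \ref{prop:strat}, it gives
\[
\cR(\chi,\al)\Lotimes_{R_\nu}\cR(\chi,\al)\cong\cR(\chi,\al).
\]
So restriction is fully faithful, by adjunction. Its image is identified by truncating complexes.
\end{proof}

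\subsection{Finite-dimensionality}

\begin{lem}\label{lem:finite}
If $\chi$ is generic, then $\cR(\chi,\al)$ is finitely generated and projective over $\K$.
\end{lem}

\begin{proof}
Let $J$ be a non-empty set of black strands of a loading $x$. Its pressure is non-zero, so one of $x_J\circ x_{J^c}$ and $x_{J^c}\circ x_J$ is unsteady. Pass from $x$ to this loading and back using operators of the form $q(x',\sigma x)\sigma$. The composite is a product $P_J$ of polynomials $Q_\omega$ for walls between $J$ and its complement. Thus $P_J1_x=0$ in $\cR(\chi,\al)$.

Let $\mathfrak p\subset\Pol$ be a prime containing all the $P_J$, and let $J=\{a\mid y_a\notin\mathfrak p\}$. If $J$ were non-empty, then $P_J$ would be congruent modulo $\mathfrak p$ to a unit times a monomial in the $y_a$ with $a\in J$. This is impossible, so every $y_a$ is nilpotent in $\cR(\chi,\al)$. Now apply Lemma \ref{lem:basis} and Proposition \ref{prop:strat}.
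\end{proof}

\section{Derived equivalence}

Let $\chi_-$ and $\chi_+$ be generic pressures in adjacent chambers, and let $\chi$ be a general point of their common facet. The elements $0<\gamma\leq\al$ with $\chi(\gamma)=0$ are the multiples $k\beta\leq\al$ of a primitive element $\beta\in X_+$. We take $\chi_-(\beta)<0<\chi_+(\beta)$.

Let $\cD,\cD_-,\cD_+\subset D^b(R_\nu)$ be the subcategories attached to $\chi,\chi_-,\chi_+$ by Corollary \ref{cor:epi}. An object of $\cD$ lies in $\cD_-$ if it is killed by $e_{k\beta}$ for all $k>0$. It lies in $\cD_+$ if it is killed by $e_{\nu-k\beta}$ for all $k>0$. Let $\mathcal N$ be the triangulated subcategory generated by the complexes
\begin{equation}\label{eq:N}
\Ind_{\nu-k\beta,k\beta}Y\cong\Coind_{k\beta,\nu-k\beta}Y\qquad(k>0).
\end{equation}
The left side shows that $\cR(\chi_+,\al)\Lotimes_{R_\nu}-$ kills $\mathcal N$. The right side shows that $\Hom(\cD_-,\mathcal N)=0$.

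\begin{lem}\label{lem:approx}
For each $M\in\cD$, there are morphisms $M_-\to M$ and $M\to M_+$, with $M_\pm\in\cD_\pm$, whose cones lie in $\mathcal N$.
\end{lem}

\begin{proof}
We construct $M_-$. If $M\notin\cD_-$, let $k>0$ be maximal such that $Y=\Res_{k\beta,\nu-k\beta}M$ is non-zero. Consider the unit $M\to\Coind Y$.

Suppose that $Y(x_1,x_2)$ has non-zero cohomology. Then $x_1\circ x_2$ is steady for $\chi$. Since $\chi(k\beta)=0$, all left parts of $x_1$ and of $x_2$ have non-negative pressure. By Lemma \ref{lem:ind}(1) and \eqref{eq:shuffle}, it follows that $\Coind Y\in\cD$.

Suppose in addition that a shuffle of $x_1$ and $x_2$ has left part $l\beta=\beta_1+\beta_2$. Both summands must have pressure zero, so both are multiples of $\beta$. Now $k\beta+\beta_2$ is a left part of $x_1\circ x_2$, so $\beta_2=0$ by the maximality of $k$. Therefore $l\leq k$, with equality only for the trivial shuffle.

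This shows that $e_{l\beta}\Coind Y=0$ for $l>k$, and that the unit becomes an isomorphism after applying $e_{k\beta}$. Its fibre thus lies in $\cD$ and is killed by $e_{l\beta}$ for all $l\geq k$. Repeating this finitely many times gives $M_-$.

For $M_+$, use right parts and the counit $\Ind_{\nu-k\beta,k\beta}\Res_{\nu-k\beta,k\beta}M\to M$ in the same way. By \eqref{eq:N}, both constructions produce cones in the same category $\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
The first assertion is Lemma \ref{lem:finite}.

{\bf Adjacent chambers:} Put $\Xi=\cR(\chi_+,\al)\Lotimes_{R_\nu}-$. For $M\in\cD$, Lemma \ref{lem:approx} and Corollary \ref{cor:epi} give $\Xi M\cong M_+$. So $\Xi M$ is bounded, and the unit $M\to\Xi M$ has its cone in $\mathcal N$. For $M,M'\in\cD_-$, we obtain
\[
\Hom(\Xi M',\Xi M)=\Hom(M',\Xi M)=\Hom(M',M),
\]
the last step because $\Hom(\cD_-,\mathcal N)=0$. If $M\in\cD_+$, then $\Xi M_-\cong\Xi M\cong M$. Hence $\Xi_{\chi_+,\chi_-}$ is an equivalence. The mirror image of this argument treats $\Xi_{\chi_-,\chi_+}$.

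{\bf Arbitrary chambers:} Let $\chi''$ be generic with $\chi''(\beta)>0$. Then $\cR(\chi'',\al)\Lotimes_{R_\nu}-$ also kills $\mathcal N$, so the unit gives
\[
\Xi_{\chi'',\chi_-}\cong\Xi_{\chi'',\chi_+}\Xi_{\chi_+,\chi_-}.
\]
The same holds with the signs reversed. By induction, the functor attached to any two chambers is the composite of the functors along any minimal gallery between them. It is therefore an equivalence. Under the last hypothesis of the theorem, minimal galleries from $\chi$ to $\chi'$ and from $\chi'$ to $\chi''$ concatenate to a minimal gallery. This gives the composition law.
\end{proof}

\section{Morita equivalence}

To a strand with label $i$, all strands with other labels look like red strands. We therefore begin with a single label and with red strands that are free to change their order.

\subsection{Soergel modules}

Let $S$ be a commutative ring, and let $Q_1,\dots,Q_m\in S[u]$ be monic. Write $\mathbf Q$ for their product and $d$ for its degree. Let $\sH_n$ be the $S$-algebra generated by the coefficients of monic polynomials $f$ and $g$, of degrees $n$ and $d-n$, subject to $fg=\mathbf Q$. We put $\sH_n=0$ if $n>d$.

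A {\bf word} is a sequence of black letters $\bl$ and red letters $\rd_1,\dots,\rd_m$, in which each red letter occurs once. Suppose that $\bx$ has $n$ black letters. Let $\sP_\bx$ be the quotient of $S[y_1,\dots,y_n]$ obtained by requiring, for each $p$, that
\[
f_p=(u-y_1)\cdots(u-y_p)
\]
divide the product of the $Q_k$ for which $\rd_k$ is to the left of the $p$th black letter. If that product has degree $d_{\bx,p}$, then $\sP_\bx$ is free over $S$ of rank $\prod_p(d_{\bx,p}-p+1)$, since it is built by successively adjoining roots of monic polynomials. It is an $\sH_n$-module with $f=f_n$.

Define $\sP'_{\bx'}$ in the same way, reading from right to left. If $\bx'$ has $d-n$ black letters, this is an $\sH_n$-module with $g=\prod_p(u-y_p)$.

\begin{prop}\label{prop:compare}
Consider words whose red letters occur in the order $\rd_1,\dots,\rd_m$. Put $d_k=\deg(Q_1\cdots Q_k)$. Let $\lambda_k(\bx)$ be the number of black letters to the left of $\rd_k$, with $\lambda_0(\bx)=0$ and $\lambda_{m+1}(\bx)$ the total number. If $\bx$ has $n$ black letters, then $\sP_\bx$ is a summand of a finite sum of modules $\sP'_{\bx'}$, where $\bx'$ has $d-n$ black letters and
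\begin{equation}\label{eq:bound}
\lambda_k(\bx')\leq d_k-\lambda_{k+1}(\bx)\qquad(0\leq k\leq m).
\end{equation}
\end{prop}

\begin{proof}
We use four functors on modules over the rings $\sH_n$, as $n$ and the set of red letters vary. They change the module and the action of $(f,g)$ as follows:
\begin{align*}
\sF M&=M[y]/(g(y)),&(f,g)&\mapsto\big((u-y)f,\;g/(u-y)\big),\\
\sE M&=M[t]/(f(t)),&(f,g)&\mapsto\big(f/(u-t),\;(u-t)g\big),\\
\sL_kM&=M,&(f,g)&\mapsto(Q_kf,\;g),\\
\sR_kM&=M,&(f,g)&\mapsto(f,\;Q_kg).
\end{align*}
Start from the module $S$ with $f=g=1$. Then $\sP_\bx$ is obtained by reading $\bx$ from the left and applying $\sF$ or $\sR_k$ for each letter. Similarly, $\sP'_{\bx'}$ is obtained by reading $\bx'$ from the right and applying $\sE$ or $\sL_k$. The functor $\sF$ commutes with each $\sL_k$, and $\sR_m$ commutes with $\sE$ and with $\sL_k$ for $k\neq m$.

{\bf Commuting $\sE$ and $\sF$:} We need a weak form of the categorical $\mathfrak{sl}_2$ relation of \cite{CR}. Put
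\[
\tilde M=M[y,t]\big/\big((t-y)f(t),\,(t-y)g(y)\big).
\]
The polynomials $f(u)(u-y)/(u-t)$ and $g(u)(u-t)/(u-y)$ make sense on $\tilde M$, and they make it an $\sH_n$-module. For this structure, $\tilde M/f(t)\tilde M=\sF\sE M$. Also $\tilde M/(t-y)\tilde M=M[t]$ is a sum of copies of $M$.

Multiplication by $f(t)$ gives a map $M[t]\to\tilde M$ with image $f(t)\tilde M$. Its composite with $\tilde M\to M[t]$ is multiplication by a monic polynomial, which is split injective. So $\tilde M\cong\sF\sE M\oplus M[t]$. In the same way, $\tilde M\cong\sE\sF M\oplus M[y]$. For finitely generated $M$, it follows that $\sF\sE M$ is a summand of $\sE\sF M\oplus M^{\oplus r}$ for some $r$.

Since $\sF S=0$, we conclude that $\sF\sP'_{\bv'}$ is a summand of a finite sum of modules $\sP'_{\bx'}$, with $\bx'$ obtained from $\bv'$ by deleting one black letter.

{\bf Induction on the word:} The empty word is trivial. The case $k=m$ of \eqref{eq:bound} just says that $\lambda_m(\bx')\leq d-n$, so we need only follow the cases $k<m$.

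If $\bx=\bv\bl$, apply $\sF$ to the statement for $\bv$. Deleting a black letter does not increase any $\lambda_k$, so the inequalities persist.

If $\bx=\bv\rd_m$, put $c=\deg Q_m$. The module $\sR_mS$ is a summand of $\sE^c\sL_mS$, which is the splitting algebra of $Q_m$. Hence $\sR_m\sP'_{\bv'}$ is a summand of $\sP'_{\bv'\bl^c\rd_m}$. The inequalities for $k<m$ are unchanged.
\end{proof}

\subsection{Homomorphisms of Soergel modules}

Let $\bx,\bx'$ be words with $n$ black letters, and with the red letters in any orders. Define $\sA[\bx',\bx]\subset NH_n\otimes S$ as in Definition \ref{def:R0}, where the $p$th black letter acquires a factor $Q_k(y_p)$ on moving rightward past $\rd_k$. Red letters pass through each other freely. Lemma \ref{lem:basis} holds here with the same proof. We write $\sigma_p=(p,p+1)$ and $\partial_p=(y_p-y_{p+1})^{-1}(1-\sigma_p)$.

Let $\sI[\bx',\bx]$ be the span of the morphisms that factor through a word beginning with $\bl$. Let $\bx'_p$ be $\bx'$ with its $p$th black letter moved to the front, and let $D_p\colon\bx'_p\to\bx'$ be the basis element that moves it back. Then
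\begin{equation}\label{eq:I}
\sI[\bx',\bx]=\sum_pD_p\,\sA[\bx'_p,\bx].
\end{equation}
Indeed, for a morphism out of a word beginning with $\bl$, we can choose each basis element so that it moves this first letter last.

\begin{prop}\label{prop:rank1}
The operators in $\sA[\bx',\bx]$ induce maps $\sP_\bx\to\sP_{\bx'}$. If the discriminant of $\mathbf Q$ is a non-zero-divisor in $S$, then
\[
\sA[\bx',\bx]/\sI[\bx',\bx]\;\cong\;\Hom_{\sH_n}(\sP_\bx,\sP_{\bx'}).
\]
\end{prop}

\begin{proof}
{\bf The action:} We check the generators. Consider words $\bv\rd\bl\bv'$ and $\bv\bl\rd\bv'$, where the displayed black letter is the $p$th and $\rd$ has polynomial $Q$. In $\sP_{\bv\rd\bl\bv'}$, the polynomial $f_{p-1}$ divides the product of the red polynomials in $\bv$, with quotient $G$ say. We have
\begin{equation}\label{eq:G}
Q(y_p)G(y_p)=0\quad\text{in }\sP_{\bv\rd\bl\bv'},\qquad\sP_{\bv\bl\rd\bv'}=\sP_{\bv\rd\bl\bv'}/(G(y_p)).
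\end{equation}
So both crossings induce maps.

If the $p$th and $(p+1)$st black letters are adjacent, then the $p$th divisibility condition follows from the next one. The defining ideal then has $\sigma_p$-invariant generators, and so is preserved by $\partial_p$. Finally, $\sI$ acts by zero, because $\sP_\bx=0$ when $\bx$ begins with $\bl$.

{\bf Reduction to linear polynomials:} Pass to a finite free extension of $S$ over which all the $Q_k$ split. Replace each red letter by a block of letters with linear polynomials. By Lemma \ref{lem:basis} and \eqref{eq:I}, all terms in the statement commute with this faithfully flat change. So we may assume that each red polynomial is linear, and that the differences of their roots are non-zero-divisors.

Let $\rd$ have polynomial $u-\zeta$, and write $\sL$ for the corresponding functor $\sL_k$. There is an exact sequence
\begin{equation}\label{eq:ses}
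0\to\sP_{\bv\bl\rd\bv'}\xrightarrow{\;y_p-\zeta\;}\sP_{\bv\rd\bl\bv'}\xrightarrow{\;\mathrm{ev}_p\;}\sL\sP_{\bv\bv'}\to0,
\end{equation}
where $\mathrm{ev}_p$ sets $y_p=\zeta$ and renumbers the other variables. Right exactness follows by cancelling $u-\zeta$ from the divisibility conditions. Left exactness follows because the terms are free over $S$ and their ranks add.

In $\sP_{\bv\rd}$, the element $f(\zeta)$ divides a non-zero-divisor of $S$. Consequently:
\begin{itemize}
\item[$(*)$] a module killed by $f(\zeta)$ has no non-zero map to $\sP_{\bv\rd}$, and if it is free over $S$, it receives no non-zero map from $\sP_{\bv\rd}$.
\end{itemize}

{\bf Setting up induction:} We use induction on the number of red letters, the case of none being clear. Let $\rd$ be the last red letter of $\bx$, so that $\bx=\bv\rd\bl^c$. Suppose that $c\geq2$, and that the first of these $c$ letters is the $p$th. The element $y_p-\zeta$ factors through $\bv\bl\rd\bl^{c-1}$, and
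\[
1=\partial_p(y_p-\zeta)-\sigma_p(y_p-\zeta)\sigma_p\partial_p .
\]
So $\bx$ is a summand of two copies of $\bv\bl\rd\bl^{c-1}$. The statement passes to summands, so we may assume that $\bx=\bv\rd$ or $\bx=\bv\rd\bl$. We now use a second induction, on the number of black letters to the right of $\rd$ in $\bx'$.

{\bf The base case:} If there are none, we can take $\bx'=\bv'\rd$. Let $\bx^\circ$ be $\bx$ with $\rd$ deleted. By definition, $\sA[\bx',\bx]=\sA[\bv',\bx^\circ]$, and this identifies $\sI[\bv',\bx^\circ]$ with a subspace of $\sI[\bx',\bx]$. By \eqref{eq:G}, the kernel of $\sP_\bx\to\sP_{\bx^\circ}$ is killed by $f(\zeta)$. So $(*)$ shows that every map $\sP_\bx\to\sP_{\bx'}$ factors through $\sP_{\bx^\circ}$. The first induction now applies.

{\bf The inductive step:} Otherwise, we can take $\bx'=\bv'\rd\bl\bv''$, where the displayed black letter is the $p$th. Put $\bx^-=\bv'\bl\rd\bv''$, and let $\iota=y_p-\zeta\colon\bx^-\to\bx'$ be the crossing. If the letter that $\sigma$ sends to position $p$ starts to the left of $\rd$, then we can choose $\psi_\sigma$ in $\iota\sA[\bx^-,\bx]$.

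Suppose first that $\bx=\bv\rd$. This then holds for every $\sigma$, so $\sA[\bx',\bx]=\iota\sA[\bx^-,\bx]$. By \eqref{eq:ses} and $(*)$, the map $\iota$ is also a bijection on homomorphisms out of $\sP_\bx$. The second induction finishes this case.

Now let $\bx=\bv\rd\bl$. For $\xi\in\sA[\bv'\bv'',\bv]$, define $j(\xi)\in\sA[\bx',\bx]$ by applying $\xi$ to the left of the pair $\rd\bl$ and then dragging this pair leftward through $\bv''$. Passing a red letter acts by $1$, and passing the $l$th black letter acts by $\partial_l(y_l-\zeta)$. For any polynomial $\phi$, the expressions $\partial_l((y_l-\zeta)\phi)$ and $\sigma_l\phi$ agree at $y_l=\zeta$. Therefore
\begin{equation}\label{eq:ev}
\mathrm{ev}_p\circ j(\xi)=\xi\circ\mathrm{ev}_n .
\end{equation}
The images under $j$ of basis elements are choices of $\psi_\sigma$ for all $\sigma$ with $\sigma(n)=p$. On leading terms, $j$ also supplies their multiples by polynomials not involving $y_p$. Multiples of $y_p-\zeta$ factor through $\iota$. By Lemma \ref{lem:basis}, we conclude that
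\begin{equation}\label{eq:span}
\sA[\bx',\bx]=\iota\sA[\bx^-,\bx]+j\big(\sA[\bv'\bv'',\bv]\big).
\end{equation}

Let $\theta\colon\sP_\bx\to\sP_{\bx'}$ be a homomorphism. By \eqref{eq:ses}, the kernel of $\mathrm{ev}_n$ on $\sP_\bx$ is $\sP_{\bv\bl\rd}$. So $(*)$ shows that $\mathrm{ev}_p\theta$ factors through $\mathrm{ev}_n$. By the first induction, $\mathrm{ev}_p\theta=\xi\,\mathrm{ev}_n$ for some $\xi\in\sA[\bv'\bv'',\bv]$. By \eqref{eq:ev}, the map $\theta-j(\xi)$ lands in $\iota\sP_{\bx^-}$. The second induction shows that it comes from $\iota\sA[\bx^-,\bx]$. This proves surjectivity.

Finally, suppose that an element $\iota\xi^-+j(\xi)$ of \eqref{eq:span} acts by zero. Then $\xi$ acts by zero, by \eqref{eq:ev}. So $\xi$ lies in $\sI$, and hence so does $j(\xi)$. Then $\xi^-$ acts by zero, and it lies in $\sI$ as well.
\end{proof}

\subsection{One-sided quotients}

Fix $i\in I$. Write $\al=\al'+n\al_i$, where $\al'$ does not involve $\al_i$, and put $d=\langle\Lambda-\al',\al_i^\vee\rangle$. Then $s_i\bullet\al=\al'+(d-n)\al_i$.

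To apply Proposition \ref{prop:rank1}, we deform the polynomials. Orient the edges at $i$ away from $i$, and rescale every $Q_e(u,v)$ to be monic in $u$. Replace the coefficient of each $u^av^b$ with $a<\deg_uQ_e$ and $b\leq\deg_vQ_e$ by an indeterminate. Also replace each red polynomial $u^c$ by the general monic polynomial of degree $c$. Take the base ring to be the polynomial ring over $\mathbb Z$ in these indeterminates.

Definition \ref{def:R0} and Lemma \ref{lem:basis} still apply, and the original algebras and their steadied quotients are recovered by base change. Morita equivalences over the base ring survive base change. So it suffices to prove Theorem \ref{th:A} over this ring, which we use for the rest of the section.

Put $A=\cR_0(\al)$ and $A'=\cR_0(\al')$. Let $S$ be the polynomial ring in the variables of $\al'$. For a loading $x$ of $\al$, let $\bar x$ be the loading of $\al'$ obtained by forgetting the $i$-strands.

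The $i$-strands meet walls at finitely many points determined by $\bar x$, which we call {\bf ghosts}. There is a ghost at $x_b+\vartheta_e$, with polynomial $Q_e(u,y_b)$, for each edge $e\colon i\to j$ and each strand $b$ labelled $j$. There is also one for each red strand that interacts with $i$. Generically the ghosts have distinct positions, so $x$ determines a word $\bx$ whose red letters are the ghosts.

The product $\mathbf Q$ of the ghost polynomials has degree $d$, and its coefficients lie in the central subring $Z=S^{\Sym_{\al'}}$ of $A'$. Its discriminant is non-zero in the domain $S$, as one sees by specializing the polynomials to $u^c-t_ev$ and $u^c-t_r$ with independent parameters.

The ring $\sH_n$ is defined over $Z$. Let $\mathsf B$ be the tensor product over $Z$ of this form of $\sH_n$ with $A'$. We have right $\mathsf B$-modules
\[
M_x=\sP_\bx\otimes_S1_{\bar x}A',\qquad M'_{x'}=\sP'_{\bx'}\otimes_S1_{\bar x'}A',
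\]
for loadings $x$ of $\al$ and $x'$ of $s_i\bullet\al$.

\begin{prop}\label{prop:end}
The quotient of $\cR_0(\al)$ by the loadings with left part $\al_i$ is $\End_{\mathsf B}(\bigoplus_xM_x)$. The quotient of $\cR_0(s_i\bullet\al)$ by the loadings with right part $\al_i$ is $\End_{\mathsf B}(\bigoplus_{x'}M'_{x'})$.
\end{prop}

\begin{proof}
The second statement is the mirror image of the first, so we prove the first.

{\bf The action:} The generators in Lemma \ref{lem:basis} show that $A[x',x]\subset NH_n\otimes A'[\bar x',\bar x]$. So $A$ acts on $\bigoplus_xS[y_1,\dots,y_n]\otimes_S1_{\bar x}A'$. We check that this action descends to $\bigoplus_xM_x$. For generators that move an $i$-strand, this is Proposition \ref{prop:rank1}. Crossing any other wall does not change the defining ideal of $\sP_\bx$. If $\partial_s\in A[x,x]$ is a generator for another label, then $s$ preserves the set of ghosts to the left of each $i$-strand. So the ideal has $s$-invariant generators, and these commute with $\partial_s$.

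The loadings with left part $\al_i$ are those whose word begins with $\bl$. For these, $M_x=0$.

{\bf Filtering the algebra:} Refine the Bruhat order on $\Sym_{\al'}$ to a total order. Write $\xi\in A[x',x]$ as $\sum_\tau\xi^\tau\psi_\tau$, where the $\psi_\tau$ are a basis of $A'[\bar x',\bar x]$ and $\xi^\tau\in NH_n\otimes S$. Let $A_{\leq\tau}[x',x]$ consist of the elements with no terms above $\tau$. Let $\tau\bx$ be the word $\bx$ with its ghosts relabelled by $\tau$. We claim that $\xi\mapsto\xi^\tau$ is a surjection
\begin{equation}\label{eq:lead}
A_{\leq\tau}[x',x]\longrightarrow\sA[\bx',\tau\bx].
\end{equation}
For $\sigma\in\Sym_n$, we have $q(x',(\sigma,\tau)x)=q(\bx',\sigma\tau\bx)\,q(\bar x',\tau\bar x)$. The coefficient of $(\sigma,\tau)$ in $\xi$ is $(\xi^\tau)_\sigma\,q(\bar x',\tau\bar x)$ divided by a product of differences of variables in $S$. These differences are non-zero-divisors modulo $q(\bx',\sigma\tau\bx)$, so $\xi^\tau$ does lie in $\sA[\bx',\tau\bx]$. The elements $\psi_{(\sigma,\tau)}$ map to a basis, which proves the claim.

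{\bf Filtering the homomorphisms:} By adjunction,
\[
\Hom_{\mathsf B}(M_x,M_{x'})=\Hom_{\sH_n}\big(\sP_\bx,\;\sP_{\bx'}\otimes_SA'[\bar x',\bar x]\big),
\]
where $S$ acts on the target from the right. The target is filtered by $\tau$, and its subquotients are copies of $\sP_{\bx'}$ with the action of $S$ twisted by $\tau$. So the space of homomorphisms is filtered too, and its subquotient for $\tau$ embeds in $\Hom_{\sH_n}(\sP_{\tau\bx},\sP_{\bx'})$. An element $\xi\in A_{\leq\tau}[x',x]$ maps to the homomorphism induced by $\xi^\tau$.

By \eqref{eq:lead}, Proposition \ref{prop:rank1} and induction on $\tau$, every homomorphism comes from $A[x',x]$.

Suppose that $\xi\in A_{\leq\tau}[x',x]$ acts by zero. Then $\xi^\tau\in\sI[\bx',\tau\bx]$. Let $x'_p$ be $x'$ with its $p$th $i$-strand moved to the far left. By \eqref{eq:I} and \eqref{eq:lead}, some element of $\sum_pD_pA_{\leq\tau}[x'_p,x]$ has the same leading coefficient as $\xi$. This element lies in the ideal that we are dividing by. Subtract it and use induction on $\tau$.
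\end{proof}

\subsection{The proof of Theorem \ref{th:A}}

Write $w$ as a reduced product of simple reflections. The hypothesis says that, each time we apply some $s_i$, the current pressure is non-zero on $\al_i$. So we may take $w=s_i$ and, after exchanging the two algebras if necessary, assume that $\chi(\al_i)<0$.

By Proposition \ref{prop:end}, $\cR(\chi,\al)$ is a quotient of $\End_{\mathsf B}(\bigoplus M_x)$, and $\cR(s_i\chi,s_i\bullet\al)$ is a quotient of $\End_{\mathsf B}(\bigoplus M'_{x'})$. If one of $\al$ and $s_i\bullet\al$ is not in $X_+$, then both algebras are zero, since a word with more than $d$ black letters gives the zero module. So assume that $0\leq n\leq d$.

{\bf Matching generators:} Once $\bar x$ is fixed, the $i$-strands can be placed anywhere among the ghosts. By Proposition \ref{prop:compare}, $M_x$ is therefore a summand of a sum of modules $M'_{x'}$ with $\bar x'=\bar x$. The mirror statement also holds. So $\bigoplus M_x$ and $\bigoplus M'_{x'}$ generate the same category $\mathcal S$ under finite sums and summands.

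{\bf Matching ideals:} Let $x$ be unsteady for $\chi$. We show that the loadings $x'$ above can be taken to be unsteady for $s_i\chi$.

Suppose that $x$ has a left part $\gamma=\gamma'+a\al_i$ with $\chi(\gamma)<0$, where $\gamma'$ does not involve $\al_i$. Move this group far to the left. Its ghosts are then the first $k$, for some $k$, and
\[
d_k=-\langle\gamma',\al_i^\vee\rangle,\qquad s_i\gamma=\gamma'+(d_k-a)\al_i,\qquad\lambda_{k+1}(\bx)\geq a.
\]
The loading $x'$ has left part $\gamma'+\lambda_k(\bx')\al_i$. By \eqref{eq:bound}, this is $s_i\gamma-c\al_i$ for some $c\geq0$. Its pressure for $s_i\chi$ is $\chi(\gamma)+c\chi(\al_i)<0$.

Suppose instead that $x$ has a right part $\gamma=\gamma'+a\al_i$ with $\chi(\gamma)>0$. Move it far to the right, so that its ghosts are all but the first $k$. Now
\[
s_i\gamma=\gamma'+(d-d_k-a)\al_i,\qquad\lambda_{k+1}(\bx)\geq n-a.
\]
The loading $x'$ has right part $\gamma'+(d-n-\lambda_k(\bx'))\al_i$. By \eqref{eq:bound}, this is $s_i\gamma+c\al_i$ for some $c\geq0$. Its pressure for $s_i\chi$ is $\chi(\gamma)-c\chi(\al_i)>0$.

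The mirror argument shows that if $x'$ is unsteady for $s_i\chi$, then $M'_{x'}$ is a summand of a sum of modules $M_x$ with $x$ unsteady for $\chi$. So the unsteady objects on the two sides generate the same ideal $\mathcal J$ of morphisms in $\mathcal S$. The algebras $\cR(\chi,\al)$ and $\cR(s_i\chi,s_i\bullet\al)$ are the endomorphism algebras of two additive generators of $\mathcal S/\mathcal J$. Hence they are Morita equivalent. \qed

\section{Local models for blocks}

Choose $\chi_0$ so that its values on the simple roots are negative and linearly independent over $\mathbb Q$, and put $T_\al=\cR(\chi_0,\al)$. Up to Morita equivalence, these algebras include the cyclotomic KLR algebras and the tensor product algebras of \cite{knots}. For weighted cyclic quivers and suitable fields, they also include the blocks of cyclotomic $q$-Schur algebras and of category $\mathcal O$ for cyclotomic rational Cherednik algebras \cite{WebRou,WebGr}.

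\begin{cor}
For every $w\in W$, the algebra $T_{w\bullet\al}$ is Morita equivalent to $\cR(w^{-1}\chi_0,\al)$. As $w$ varies, the latter runs through finitely many quotients of the single algebra $\cR_0(\al)$, all of them derived equivalent to $T_\al$.
\end{cor}

\begin{proof}
The pressure $w^{-1}\chi_0$ is non-zero on every non-zero element of $X$, so Theorems \ref{th:A} and \ref{th:B} apply. A steadied quotient depends only on the signs of the pressure on the finite set of $0<\gamma\leq\al$.
\end{proof}

This gives local models for all these families. It also recovers the existence of the derived equivalences of \cite{CR} for them. For pressures that are not conjugate to a cyclotomic one, we still have the following.

\begin{cor}
Let $\K$ be a field, and assume that there is one red strand and that the weighting is trivial. For every generic $\chi$, the algebra $\cR(\chi,\al)$ is a finite-dimensional symmetric algebra derived equivalent to $R^\Lambda_\al$. It has $\dim V(\Lambda)_{\Lambda-\al}$ simple modules, where $V(\Lambda)$ is the irreducible module of highest weight $\Lambda$.
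\end{cor}

\begin{proof}
The algebra $R^\Lambda_\al$ is symmetric \cite{SVV} and has this number of simple modules \cite{KK,knots}. Both properties are derived invariants \cite{Rickard}, so the result follows from Theorem \ref{th:B}.
\end{proof}

\begin{rmk}\label{rmk:sharp}
Take $\mathfrak{sl}_2$ with one red strand of weight one, over a field, and let $\chi=0$. Then $s_1\bullet0=\al_1$ and $\cR(\chi,0)=\K$, while $\cR(\chi,\al_1)=\cR_0(\al_1)$ has infinite-dimensional centre. On the other hand, $\cR(\chi_0,\al_1)=\K$. So the hypotheses on pressures in Theorems \ref{th:A} and \ref{th:B} cannot be omitted.

Nor can Theorem \ref{th:B} be strengthened to a Morita equivalence. The principal $2$-blocks of $\Sym_4$ and $\Sym_5$ lie in one Weyl group orbit, but have different Cartan matrices.
\end{rmk}

We have not identified the weighted RoCK models with the quasi-hereditary covers of Turner doubles, a problem raised in \cite[\S 5]{MW}. We have also not proved braid relations for the equivalences of Theorem \ref{th:A}.

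\end{document}
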